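# Exact sign structure and diverging range of hidden antiferromagnetic correlations in doped Hubbard chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** String correlators measured in doped Fermi-Hubbard chains display antiferromagnetic order that two-point correlators miss. The measured order extends over a few sites, and its theory has relied on infinite repulsion, bosonization or numerics. Here we prove three properties of this order for the Hubbard chain itself, including a trap. Each hole reverses the sign of the spin correlations exactly, in every density snapshot. At every positive temperature, the string correlator exceeds the two-point correlator by a factor that grows exponentially with distance. For every $U\ge0$ and every density, its range diverges on cooling, and its ground-state decay exponent cannot exceed 2. The last result follows from a topological quantization of the force that the interaction exerts on the spin current. The Bethe ansatz is not used.

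---

Mobile holes scramble the antiferromagnetic (AFM) pattern of a Hubbard chain without necessarily destroying it. At infinite repulsion the ground state factorizes into spinless fermions and a Heisenberg chain on the occupied sites, called squeezed space [1,2]. Kruis *et al.* [3] introduced a string correlator that undoes the scrambling. Their bosonization and numerical results indicate that it decays as $1/d$, up to logarithms, at any repulsion. Hilker *et al.* [4] measured it at $U/t\approx7$ and $T\approx0.5\,t$, found staggered correlations over four sites, and described them by an approximate factorization of the thermal state. Later experiments addressed incommensurate correlations and dynamics [5,6].

Less has been proved. The asymptotics of the two-point correlator are known away from half filling for sufficiently weak repulsion [7]. For a class of spin chains without holes, Aizenman and Nachtergaele [8] showed that either the chain dimerizes or the first moment of its correlations diverges. In a doped chain the analogue of dimerization is a spin-gapped Luther-Emery liquid [9]. It is translation invariant and has gapless charge excitations, so Lieb-Schultz-Mattis arguments [10,11] do not exclude it. Here we prove that the hidden order has unbounded range at every repulsion and every doping, and that it outlasts the visible order at every positive temperature.

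We consider an open chain of $L$ sites,

$$
H=-t\sum_{x,\sigma}\big(c^\dagger_{x\sigma}c_{x+1,\sigma}+\text{h.c.}\big)+U\sum_x n_{x\uparrow}n_{x\downarrow}+\sum_x\epsilon_x n_x ,\qquad t>0 .
$$

The state is the zero-field Gibbs state at temperature $T=1/\beta$ and particle number $N$, or any mixture of these over $N$. Ground states are the limits $T\to0$. With $s_x=2S^z_x$ and $N_{xy}=\sum_{x<z<y}n_z$, we define for $d=y-x>0$

$$
C(x,y)=\langle s_xs_y\rangle,\qquad G(x,y)=-\big\langle s_x(-1)^{N_{xy}}s_y\big\rangle .
$$

Thus $G$ equals $(-1)^dC^{\rm str}(d)$ of Ref. [4], multiplied by the probability that both sites are singly occupied.

We begin with the effect of individual holes. A density snapshot $\mathbf n$ lists all occupations $n_z$. The squeezed distance $\tilde d$ of two singly occupied sites is one plus the number of singly occupied sites between them.

**Theorem 1.** *For all $U$, all $\epsilon_x$ and $0<T<\infty$, and for every possible snapshot in which $x$ and $y$ are singly occupied, the conditional correlation satisfies*
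$$(-1)^{\tilde d}\,\langle s_xs_y\rangle_{\mathbf n}>0 .$$

The sign patterns in Figs. 2B and 4 of Ref. [4] are therefore exact at finite $U/t$. It also follows that $G(x,y)$ is the maximum of $\langle w(\mathbf n)s_xs_y\rangle$ over all weights $|w|\le1$. No reweighting by the charge positions improves on the parity string, and in particular $G\ge|C|$. Theorem 1 is a snapshot-resolved form of the Marshall-Lieb-Mattis sign rule [12]. It follows quickly from loop constructions of the kind used in Refs. [8,13,14], and Ref. [15] gives a related sign structure for the $t$-$J$ chain. Our main results are the next two theorems.

The first shows that the order is hidden in a strict sense.

**Theorem 2.** *Take the grand-canonical state at $0<T<\infty$, with any $U$ and with $|\epsilon_x-\mu|\le M$. There are positive constants $A,\lambda,\kappa$, depending only on $\beta t$, $\beta U$ and $\beta M$, such that for all $L$ and $x<y$*
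$$
G(x,y)\ge e^{-\kappa d},\qquad |C(x,y)|\le A\,e^{-d/\lambda}\,G(x,y).
$$

The asymptotic decay rate of $C$ thus exceeds that of $G$ by at least $1/\lambda$.

The second concerns the range of the order. For an interval $W$ of sites, let $\bar G(d)=|W|^{-1}\sum_{x\in W}G(x,x+d)$, omitting pairs that leave the chain. Let $g=\max_x|\epsilon_{x+1}-\epsilon_x|$.

**Theorem 3.** *Fix $U\ge0$. Take any sequence of chains and intervals with $|W|\to\infty$, $T\to0$ and $g\to0$, in which the mean fraction of singly occupied sites in $W$ stays above a positive constant. Then*
$$
\lim_{R\to\infty}\ \liminf\ \sum_{d=1}^{R}d\,\bar G(d)=\infty ,
$$
*where the $\liminf$ is along the sequence. The condition on singly occupied sites holds for the whole uniform chain whenever $N/L\to n\in(0,2)$.*

The three limits may be taken at any relative rates, and $T=0$ is allowed. Every resulting ground state has $\sum_d d\,G(d)=\infty$. This excludes exponential decay and every power law steeper than $d^{-2}$. Since $0\le\bar G\le1$, we have $\sum d\bar G\ge\frac12(\sum\bar G)^2$. The mean range $\sum d\bar G/\sum\bar G$ is therefore at least $(\frac12\sum d\bar G)^{1/2}$, and it diverges as well.

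The idea behind Theorem 3 is geometric. The spins trace out disjoint loops in space and imaginary time, and $G$ is the probability that two points share a loop. Hopping conserves the total spin current. The interaction changes it only when opposite spins meet or separate, and these events are the U-turns of the loops. A simple closed curve makes a net two U-turns [16], whatever its shape. If the loops were small, the balance of forces would read $K+2U\nu=0$. Here $K>0$ is the hopping rate per bond and $\nu\ge0$ is the mean number of loops around a point. This balance is impossible for $U\ge0$.

The equation of motion behind this argument also underlies the Yangian symmetry of the chain [17]. The use of turning numbers is inspired by parafermionic observables in planar models [18]. Our test observable is built from the twist of Ref. [10], recently studied as a gap indicator for fermions [19].

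We do not obtain the predicted exponent 1 or a rate for the divergence on cooling. At weak coupling, Ref. [7] together with $G\ge|C|$ gives a stronger bound than Theorem 3. The constants in Theorem 2 are not realistic estimates. We also assume a spin-rotation invariant ensemble, which omits the offset caused by the reduced magnetization fluctuations in Ref. [4]. Closing the gap between the exponents 2 and 1 is the natural next problem.

## References

1. F. Woynarovich, J. Phys. C **15**, 85 (1982).
2. M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).
3. H. V. Kruis, I. P. McCulloch, Z. Nussinov and J. Zaanen, Phys. Rev. B **70**, 075109 (2004).
4. T. A. Hilker *et al.*, Science **357**, 484 (2017); arXiv:1702.00642.
5. G. Salomon *et al.*, Nature **565**, 56 (2019).
6. J. Vijayan *et al.*, Science **367**, 186 (2020).
7. G. Benfatto, P. Falco and V. Mastropietro, arXiv:1106.0356.
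8. M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).
9. A. Luther and V. J. Emery, Phys. Rev. Lett. **33**, 589 (1974).
10. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).
11. M. Yamanaka, M. Oshikawa and I. Affleck, Phys. Rev. Lett. **79**, 1110 (1997).
12. W. Marshall, Proc. R. Soc. A **232**, 48 (1955); E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).
13. M. Aizenman and E. H. Lieb, Phys. Rev. Lett. **65**, 1470 (1990).
14. N. Kawashima, J. E. Gubernatis and H. G. Evertz, Phys. Rev. B **50**, 136 (1994).
15. Z. Zhu, Q.-R. Wang, D. N. Sheng and Z.-Y. Weng, arXiv:1510.07634.
16. H. Hopf, Compositio Math. **2**, 50 (1935).
17. D. B. Uglov and V. E. Korepin, Phys. Lett. A **190**, 238 (1994).
18. H. Duminil-Copin, J. Phys. A **45**, 494013 (2012).
19. H. Cheng, H. Su and Y. Yao, arXiv:2607.19694.
20. R. M. Burton and M. Keane, Commun. Math. Phys. **121**, 501 (1989).

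# Supplementary material

## I. World lines and loops

We use the occupation basis with all $\uparrow$ creation operators written before all $\downarrow$ ones, each group ordered by site. Every hop then has matrix element $-t$. Expanding $e^{-\beta H}$ in the hopping gives a sum over periodic histories with positive weight $t^{\#\text{hops}}\exp(-\int_0^\beta V)$, where $V$ is the diagonal part of $H$. We write $P$ and $E$ for probability and expectation under this measure. It is invariant under time translation and time reflection.

We call $(x,x+1)$ bond $x$ and set $O(\tau)=e^{\tau H}Oe^{-\tau H}$. If $O$ has matrix element $t\,a$ on each hop, with $a$ depending on the hop, and $Y$ is diagonal, then

$$
\int_0^\tau\langle O(\tau')Y\rangle\,d\tau'=E\Big[Y\sum_{\text{hops in }(0,\tau)}a\Big].\tag{S1}
$$

The operator $k_x=t\sum_\sigma(c^\dagger_{x\sigma}c_{x+1,\sigma}+\text{h.c.})$ has norm $2t$. By Hölder's inequality for traces,

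$$
\text{hop rate on a bond}\le 2t,\qquad\text{pair density of hops on two bonds}\le 4t^2 .\tag{S2}
$$

Draw a vertical segment wherever a site is singly occupied, with time running upward. Each hop changes the occupations of its two sites in one of three ways:

- A *side step*, $(1,0)\leftrightarrow(0,1)$ or $(1,2)\leftrightarrow(2,1)$, moves a segment and keeps its spin.
- A *cap*, $(1,1)\to(2,0)$ or $(0,2)$, ends two segments of opposite spin.
- A *cup*, the reverse of a cap, starts two segments of opposite spin.

Joining the two segments at each hop produces disjoint simple loops, which depend only on the charge history $n_x(\tau)$. Orient $\uparrow$ segments upward and $\downarrow$ segments downward. The spin histories compatible with a charge history are exactly the orientations of its loops, and they have equal weights. A charge history therefore carries an extra factor $2^{\#\text{loops}}$. Given that history, the loops are oriented independently and uniformly.

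## II. Sign of the spin correlations

Inspection of the three hops shows that $m_x=s_x(-1)^{\sum_{z<x}n_z}$ is constant along each loop. It changes sign when the loop is reversed. For singly occupied sites,

$$
m_xm_y=-s_x(-1)^{N_{xy}}s_y=(-1)^{\tilde d}s_xs_y .
$$

Write $x\leftrightarrow y$ when $(x,0)$ and $(y,0)$ lie on one loop. Averaging over orientations gives

$$
(-1)^{\tilde d}\langle s_xs_y\rangle_{\mathbf n}=P(x\leftrightarrow y\mid\mathbf n),\qquad G(x,y)=P(x\leftrightarrow y).\tag{S3}
$$

It remains to show that the probability is not zero. Two consecutive spins can be *closed* by side-stepping the left one next to the right one and capping them. Reversing these hops *reopens* them. Close and reopen spins 1 and 2, then spins 2 and 3, and so on. The resulting periodic histories have positive weight. They connect spin 1 to spin 2 and each spin $i$ to spin $i+2$, so all spins lie on one loop. This proves Theorem 1.

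## III. Comparison of the correlators at positive temperature

Absorb $\mu$ into $\epsilon_x$, and let $v=|U|+2M$ bound the diagonal energy of a site. Let $\mathcal X$ be the 0-1 matrix that turns $(\downarrow_x,\uparrow_y)$ into $(\uparrow_x,\downarrow_y)$ and annihilates all other configurations. In our basis $S^+_xS^-_y=-(-1)^{N_{xy}}\mathcal X$. Spin-rotation invariance then gives

$$
G=2\langle\mathcal X\rangle,\qquad C=-2\langle(-1)^{N_{xy}}\mathcal X\rangle .
$$

Let $Z=\operatorname{tr}e^{-\beta H}$ and $Z_{\mathcal X}=\operatorname{tr}(e^{-\beta H}\mathcal X)$. The latter is a sum of positive weights over histories with $\mathcal X$ inserted at time 0. In the corresponding probability measure,

$$
|C|/G=\big|E_{\mathcal X}(-1)^{N_{xy}}\big| .
$$

### A. Lower bound on the string correlator

Keep only histories with no hops on the two bonds leaving $[x,y]$. On each bond inside, require exactly one $\uparrow$ hop to the right and one $\downarrow$ hop to the left. Counting the action of $\mathcal X$, each species enters and leaves each site once. Any choice of distinct hop times thus defines one history inside $[x,y]$. With $Z_{\rm out}$ the partition function outside,

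$$
Z_{\mathcal X}\ge Z_{\rm out}(\beta t)^{2d}e^{-\beta v(d+1)},\qquad
Z\le e^{4\beta t}Z_{\rm out}\big(4e^{\beta(2t+v)}\big)^{d+1}.
$$

Hence $G\ge e^{-\kappa d}$ for a suitable $\kappa>0$.

### B. Fluctuations of the parity

Fix a length $\ell$ and let $b=\lfloor(d-1)/\ell\rfloor$. The bonds $x+i\ell$, $i=0,\dots,b$, enclose $b$ blocks of $\ell$ sites between $x$ and $y$. Let the record $\zeta_i$ list the times, spins and directions of the hops on the $i$th of these bonds. Given all records, the blocks and the two outer parts are independent. Let $\rho_i$ be the conditional probability of the less likely parity of the particle number in block $i$ at time 0. Then

$$
|C|/G\le E_{\mathcal X}\prod_{i=1}^b(1-2\rho_i).
$$

Let $\rho^0(\zeta_{i-1},\zeta_i)$ be the value of $\rho_i$ when $U$ and $\epsilon$ vanish in the block. Set $\rho^0=1/2$ if no history fits the two records. Comparing weights gives $\rho_i\ge e^{-2\beta v\ell}\rho^0$.

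We claim that $\rho^0>0$ if the two records contain fewer than $\ell$ hops in total. The number of $\uparrow$ atoms in the block then varies by at most $\ell-1$. It can therefore be raised or lowered by one at all times while staying in $[0,\ell]$. The shifted sequence has positive weight, because the atoms can be rearranged freely between boundary hops. So both parities occur.

Let $P_0$ be the measure in which the records are independent Poisson processes, with rate $t$ for each of the four kinds of hop. Let $H'$ be $H$ with the $b+1$ bonds removed. By Hölder's inequality, the weight of given records is at most

$$
t^{\#\text{hops}}\operatorname{tr}e^{-\beta H'}\le t^{\#\text{hops}}Z .
$$

The law of the records under $P_{\mathcal X}$ thus has density at most $2e^{4\beta t(b+1)}/G$ with respect to $P_0$.

Call a block *rigid* if $\rho^0<\rho_*$. By the claim, the $P_0$-probability of this tends, as $\rho_*\to0$, to at most $(8\beta t)^\ell/\ell!$. Put $q=2(8\beta t)^\ell/\ell!$ and choose $\ell$ so large that

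$$
2\sqrt q\;e^{8\beta t+2\kappa\ell}\le\tfrac12 .
$$

Then choose $\rho_*\in(0,\frac12)$ so that $P_0(\text{rigid})\le q$.

The $b'=\lfloor b/2\rfloor$ even-numbered blocks are independent under $P_0$. The probability that at least half of them are rigid is at most $(2\sqrt q)^{b'}$. Using $G\ge e^{-\kappa d}$ and $d\le2(b'+1)\ell$, we obtain

$$
|C|/G\le\big(1-2e^{-2\beta v\ell}\rho_*\big)^{b'/2}+2e^{8\beta t+2\kappa\ell}\,2^{-b'} .
$$

Both terms decay exponentially in $d$, which proves Theorem 2.

## IV. Force on the spin current

Let $h_x=\sum_{y\le x}s_y$ and, with $\sigma=\pm1$,

$$
j_x=[H,h_x]=-t\sum_\sigma\sigma\big(c^\dagger_{x+1,\sigma}c_{x\sigma}-\text{h.c.}\big).
$$

This matrix is real and antisymmetric. Its element on a hop across bond $x$ is $t\,\Delta h_x$, where $\Delta$ denotes the change caused by the hop. Hence $[h_y,j_x]=\delta_{xy}k_x$.

The commutator of the hopping term with $j_x$ is $t^2(p_x-p_{x+1})$, where

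$$
p_x=\sum_\sigma\sigma\big(2n_{x\sigma}-c^\dagger_{x+1,\sigma}c_{x-1,\sigma}-c^\dagger_{x-1,\sigma}c_{x+1,\sigma}\big),\qquad\|p_x\|\le4 .
$$

Terms outside the chain are omitted.

The commutator with $V$ multiplies each element of $j_x$ by $\Delta V$. The number of doublons changes only at caps and cups. If the left leg has spin $s$, a cap adds a doublon and has $\Delta h_x=-s$. A cup removes one and has $\Delta h_x=s$. Therefore

$$
[H,j_x]=t^2(p_x-p_{x+1})-U\vartheta_x+f_x,\qquad\|f_x\|\le2tg,\tag{S4}
$$

where $f_x$ comes from the trap. The operator $\vartheta_x$ has element $ts$ on caps and cups and vanishes otherwise. For both caps and cups, $s=+1$ is a clockwise U-turn and $s=-1$ is a counterclockwise one.

Take an interval $I$ of $\ell$ sites, labeled $1,\dots,\ell$, and put $J=\sum_{x=1}^{\ell-1}j_x$. Let $\Theta(\tau_1,\tau_2)$ be the number of clockwise minus counterclockwise U-turns on these bonds between the two times.

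**Lemma 1.** *For real diagonal $Y$ and $0<\tau\le\beta/2$,*
$$
\Big|\tfrac12\langle[Y,J]\rangle+U\,E[Y\Theta(0,\tau)]\Big|\le\langle Y^2\rangle^{1/2}\Big(8t^2\tau+2tg\ell\tau+\sqrt{t\ell/\tau}\Big).
$$

*Proof.* Since $J$ is antisymmetric while $Y$ and the state are symmetric, $\langle JY\rangle=-\frac12\langle[Y,J]\rangle$. Sum (S4) over the bonds, integrate over time and use (S1). This gives

$$
\tfrac12\langle[Y,J]\rangle+U\,E[Y\Theta(0,\tau)]=\int_0^\tau\langle B(\tau')Y\rangle\,d\tau'-\langle J(\tau)Y\rangle ,
$$

where $B=t^2(p_1-p_\ell)+\sum f_x$ is Hermitian and $\|B\|\le8t^2+2tg\ell$.

The form $(O,O')_\tau=\langle O^\dagger(\tau)O'\rangle$ is positive semidefinite. For Hermitian $O$, the spectral representation shows that $(O,O)_\tau$ and its second derivative are convex and symmetric about $\beta/2$. Both are thus nonincreasing on $[0,\beta/2]$. Cauchy-Schwarz now bounds the integral by $\tau\|B\|\langle Y^2\rangle^{1/2}$.

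For the last term, let $D=\sum_{x=1}^{\ell-1}h_x$ and $F(\tau)=(D,D)_\tau$. Then $(J,J)_\tau=F''(\tau)$, and

$$
\tau F''(\tau)\le F'(\tau)-F'(0)\le-F'(0)=\tfrac12\sum_{x=1}^{\ell-1}\langle k_x\rangle\le t\ell .
$$

A second use of Cauchy-Schwarz completes the proof. ∎

## V. Lines crossing a long time interval

Cut the loops at the boundary of the rectangle $[\frac12,\ell+\frac12]\times[0,\tau]$. A *crossing* is a piece that joins the bottom to the top. Let $\Lambda(\tau)$ be the number of crossings. We bound it by a local modification of histories, in the spirit of Ref. [20].

**Lemma 2.** *There is a function $\delta(\tau)$, depending only on $t$ and $U$ and tending to zero as $\tau\to\infty$, such that $E\Lambda(\tau)\le1+\ell\,\delta(\tau)$ whenever $g\le t$ and $\tau<\beta$.*

*Proof.* Fix an integer $r$ and put $\alpha=1/(tr)$. Every crossing of height $\tau+\alpha$ starts with a crossing of height $\tau$, so $\Lambda$ is nonincreasing.

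Order the crossings of height $\tau$ from left to right, and consider a neighboring pair with top ends $x<y$. By planarity, the spins between $x$ and $y$ at time $\tau$ are joined in pairs by pieces below. In particular their number is even.

At least $\Lambda-1-\ell/r$ neighboring pairs have $y-x\le r$. Call such a pair *quiet* if no hop touches $[x,y]$ during $(\tau,\tau+\alpha)$. One hop spoils at most three pairs. By (S2), the mean number of quiet pairs is at least $E\Lambda(\tau)-1-13\ell/r$.

For a quiet pair, insert hops in $(\tau,\tau+\alpha)$ that close all spins in $[x,y]$, two by two, and then reopen them. This takes $m\le2r$ hops. The two crossings are now joined to each other, so neither extends to height $\tau+\alpha$.

For given $x$ and $y$ the insertion is injective. The inserted hops contribute a factor $(t\alpha)^m/m!$. The diagonal energy changes by at most $r(|U|+t)$ during a time $\alpha$, and at most $r+1$ loops are lost. The modified charge histories therefore have at least $c_r$ times the probability of the original ones, where $c_r\in(0,1)$ depends only on $r$, $t$ and $U$. Summing over $x$ and $y$ gives

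$$
E\Lambda(\tau)-E\Lambda(\tau+\alpha)\ge c_r\big[E\Lambda(\tau)-1-13\ell/r\big].
$$

Iterating from $\Lambda(0)\le\ell$ proves the lemma with

$$
\delta(\tau)=\inf_r\big[13/r+(1-c_r)^{\lfloor tr\tau\rfloor}\big].\qquad∎
$$

## VI. Divergence of the range

### A. Infinite-volume limit

Suppose that the divergence in Theorem 3 fails. Members of the sequence with $T=0$ can be replaced by states at a sufficiently small positive temperature. Along a subsequence, $\bar G(d)\to G(d)$ for each $d$, with

$$
\sum_{d\ge1}d\,G(d)<\infty .\tag{S5}
$$

Place the origin at a uniformly chosen site of $W$. By (S2), the laws of the histories are tight in bounded regions, the hop counts are uniformly integrable, and hop times do not coincide in the limit. Along a further subsequence, the local quantum states converge and the histories converge to a measure $\mathbb P$ on $\mathbb Z\times\mathbb R$. We now use $\langle\cdot\rangle$ for the limiting state.

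The measure $\mathbb P$ is invariant under space and time translations, time reflection, and reversal of any finite loop. Lemmas 1 and 2 involve only bounded regions, so they hold in the limit, with $g=0$. Any particular finite connection also lies in a bounded region, so (S3) gives $\mathbb P(0\leftrightarrow d)\le G(|d|)$ for $d\ne0$. In particular,

$$
\Gamma=\sum_{d\in\mathbb Z}\mathbb P(0\leftrightarrow d)<\infty .
$$

All curves are finite loops. To see this, follow the curves upward from the spins in $I$ at time 0. Those that fail to return to time 0 inside the rectangle of Sec. V are crossings or leave through its sides. Their mean number is at most $1+\ell\delta(\tau)+4t\tau$. Dividing by $\ell$ and letting $\ell\to\infty$, then $\tau\to\infty$, shows that almost surely every curve returns. The same holds downward.

Since $\Gamma<\infty$, a curve meets time 0 only finitely often, so it must close. This argument applies at every rational time and hence to every curve.

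Given the charge history, the loops $\gamma$ thus have independent uniform orientations $o_\gamma=\pm1$, with $+1$ meaning clockwise. Singly occupied sites have positive density, so loops exist and hops occur. Consequently

$$
K=\langle k_0\rangle>0 .
$$

### B. Quantization of the force

For a function $X$ of the spins at time 0, define $X_\gamma=\mathbb E[o_\gamma X\mid\text{charge history}]$. It vanishes unless $\gamma$ meets a site on which $X$ depends.

**Lemma 3.** *Let $X$ be an odd function of $s_1,\dots,s_R$ with $|X|\le1$. Then*
$$
\tfrac12\sum_x\langle[X,j_x]\rangle+U\,\mathbb E\sum_\gamma X_\gamma=0 .\tag{S6}
$$

*Proof.* Let $Y$ be the sum of the translates of $X$ by $1,\dots,\ell-R-1$. Given the charge history, each translate has mean zero. Two translates are independent unless a loop meets both supports. Hence $\mathbb EY^2\le\ell R^2\Gamma$.

Divide Lemma 1 by $\ell$, and let $\ell\to\infty$ and then $\tau\to\infty$. The right side tends to zero, and $\ell^{-1}\langle[Y,J]\rangle\to\sum_x\langle[X,j_x]\rangle$. It remains to show that

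$$
\ell^{-1}\,\mathbb E[Y\Theta(0,\tau)]\to\mathbb E\sum_\gamma X_\gamma .\tag{S7}
$$

Time reflection exchanges caps and cups and preserves the spin of the left leg. Therefore

$$
2\,\mathbb E[Y\Theta(0,\tau)]=\mathbb E[Y\Theta(-\tau,\tau)]=\mathbb E\sum_\gamma\theta_\gamma Y_\gamma .
$$

Here $\theta_\gamma$ is the net number of clockwise U-turns that $\gamma$, oriented clockwise, makes inside $Q=[\frac12,\ell+\frac12]\times[-\tau,\tau]$.

The tangent of a simple closed plane curve turns by $2\pi$ [16], and side steps cause no net turning. Thus $\theta_\gamma=2$ if $\gamma\subset Q$. Otherwise $\gamma\cap Q$ consists of simple arcs with ends on $\partial Q$. Each arc can be closed outside $Q$ with bounded turning, so its own turning is bounded by an absolute constant. If such a loop meets $\partial Q$ in $b_\gamma>0$ points, then $|\theta_\gamma-2|\le c_0b_\gamma$ for an absolute constant $c_0$.

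Let $q_\gamma$ be the number of sites of $I$ that $\gamma$ meets at time 0. Then $|Y_\gamma|\le Rq_\gamma$, and Cauchy-Schwarz gives

$$
\Big|\mathbb E\sum_\gamma(\theta_\gamma-2)Y_\gamma\Big|\le c_0R\Big(\mathbb E\sum_\gamma b_\gamma^2\Big)^{1/2}\Big(\mathbb E\sum_{\gamma\not\subset Q}q_\gamma^2\Big)^{1/2}.
$$

Split $b_\gamma$ into points on the top, bottom and sides of $Q$. Stationarity and (S2) give

$$
\mathbb E\sum_\gamma b_\gamma^2\le6\ell\Gamma+O\big((1+t\tau)^2\big).
$$

Let $q^{(0)}$ count all points at time 0 on the loop through the origin, so that $\mathbb Eq^{(0)}=\Gamma$. Since this loop is finite, dominated convergence gives

$$
\limsup_{\ell\to\infty}\ \ell^{-1}\,\mathbb E\sum_{\gamma\not\subset Q}q_\gamma^2\le\mathbb E\big[q^{(0)};\ \text{the loop reaches time }\tau\text{ or }-\tau\big].
$$

The right side tends to zero as $\tau\to\infty$. Finally, $\mathbb E\sum_\gamma Y_\gamma=(\ell-R-1)\,\mathbb E\sum_\gamma X_\gamma$, which proves (S7). ∎

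### C. Twist observable

We apply Lemma 3 to

$$
X=\sin\varphi,\qquad\varphi=2\pi\sum_{y=1}^R\frac{R+1-y}{R}\,s_y .
$$

Let $\nu_x$ be the number of loops surrounding the midpoint of bond $x$ at time 0. Each such loop connects a site on the left of the bond to one on its right. By (S5),

$$
\mathbb E\nu_0\le\sum_{d\ge1}d\,G(d)<\infty .
$$

The integer $\eta_x=\sum_{\gamma\text{ around }x}o_\gamma$ satisfies $\eta_x-\eta_{x-1}=s_x$. Let $u_\gamma$ be the fraction of the bonds $1,\dots,R$ surrounded by $\gamma$. Then

$$
\varphi=2\pi\sum_\gamma o_\gamma u_\gamma-2\pi\eta_0 ,
$$

and the last term drops out of $\sin\varphi$ and $\cos\varphi$.

If $\gamma$ surrounds $w_\gamma$ bonds at time 0, translation invariance and dominated convergence give

$$
\mathbb E\sum_\gamma u_\gamma^2\le\mathbb E\sum_{\gamma\text{ around }0}\min(1,w_\gamma/R)\longrightarrow0\qquad(R\to\infty).\tag{S8}
$$

Consider the first term of (S6). A hop across a bond $x\in\{1,\dots,R\}$ changes $\varphi$ by $2\pi\Delta h_x/R$. All other hops leave $X$ unchanged. For these $R$ bonds, in operator norm,

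$$
[X,j_x]=\frac{2\pi}{R}\,k_x\cos\varphi+O(t/R^2).
$$

By (S8), $\langle(1-\cos\varphi)^2\rangle\le4\pi^2\,\mathbb E\sum u_\gamma^2\to0$. The first term of (S6) therefore tends to $\pi K$.

For the second term, averaging over orientations gives

$$
X_\gamma=\sin(2\pi u_\gamma)\prod_{\gamma'\ne\gamma}\cos(2\pi u_{\gamma'}).
$$

If $\sum u_\gamma^2\le1/16$, every $X_\gamma$ is nonnegative. By (S8), the complementary event has vanishing probability. On that event we use

$$
\Big|\sum_\gamma X_\gamma\Big|\le2\pi\sum_\gamma u_\gamma=\frac{2\pi}{R}\sum_{x=1}^R\nu_x .
$$

The right side is uniformly integrable in $R$, being an average of identically distributed integrable variables. Hence $\liminf_R\mathbb E\sum_\gamma X_\gamma\ge0$.

For $U\ge0$, Eq. (S6) now implies $K\le0$. This contradicts $K>0$, so (S5) is impossible.

### D. Singly occupied sites in the uniform chain

It remains to verify the last sentence of Theorem 3. Set $\epsilon_x=0$ and divide the chain into pairs of sites. Two atoms on an isolated pair have ground-state energy $-e$, where

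$$
e=\sqrt{U^2/4+4t^2}-U/2>0 .
$$

Put $\frac12\min(N,2L-N)$ pairs in this state. Leave the others empty if $N\le L$, and fill them otherwise. Up to an $O(1)$ correction for odd $N$ or $L$, this trial state gives

$$
\langle H\rangle\le U\max(0,N-L)-\tfrac e2\min(N,2L-N)+TL\ln4 .
$$

The interaction energy is at least $U\max(0,N-L)$. Thus $L^{-1}\sum_x\langle k_x\rangle$ stays bounded away from zero when $T\to0$ and $N/L\to n\in(0,2)$.

Every hop begins or ends with a singly occupied site on its bond. By Cauchy-Schwarz,

$$
\langle k_x\rangle\le4t\,P(n_x=1\text{ or }n_{x+1}=1)^{1/2}.
$$

The fraction of singly occupied sites is therefore bounded away from zero. This completes the proof of Theorem 3.
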